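# Central extensions of Hamiltonian loop groups for arbitrary symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssens and Wang classified the central extensions of the loop algebra of area-preserving vector fields on $S^2$, determined which of them integrate, and obtained them as limits of Kac–Moody extensions. We extend all three results.

We determine every continuous 2-cocycle on the derived Poisson algebra of a regular Poisson manifold. This proves the classification that Janssens and Wang conjectured for arbitrary symplectic fibres, compact or not. For every closed symplectic manifold we give a necessary and sufficient integrability criterion. For every closed prequantizable Kähler manifold we show that every class, including the vertical ones, is a limit of Kac–Moody cocycles.

## 1. Introduction

### 1.1 Notation

Throughout, $(\Sigma,\omega)$ is a connected symplectic manifold of dimension $2n\ge2$. We put
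$$\iota_{X_f}\omega=-df,\qquad \{f,g\}=\omega(X_f,X_g),\qquad \nu=(\omega/2\pi)^n,\qquad \langle f,g\rangle=\int_\Sigma fg\,\nu .$$
Let $\mathfrak k$ be the Lie algebra of compactly supported functions with integral zero. Let $L\mathfrak k$ be its loop algebra over $S^1=\mathbb R/2\pi\mathbb Z$. Lie algebra cohomology is continuous, with real coefficients.

A *1-current* is a continuous functional on compactly supported 1-forms. It is *closed* if it vanishes on $dC_c^\infty$.

The Roger cocycle of a closed 1-form $\alpha$ and the Kac–Moody type cocycle are
$$\rho_\alpha(f,g)=(n+1)\langle f,\alpha(X_g)\rangle,\qquad 
\psi_{\rm KM}(F,G)=\frac{(n+1)(n+2)}{2\pi}\int_{S^1}\langle F,\partial_tG\rangle\,dt .$$

### 1.2 Previous results

For $\Sigma=S^2$ of area $2\pi$, Janssens and Wang [JW, Theorems A and B] proved the following.

- $H^2(L\mathfrak k)=\mathbb R[\psi_{\rm KM}]$.
- The cocycle $c\psi_{\rm KM}$ integrates if and only if $c\in\mathbb Z$.
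- $\psi_{\rm KM}$ is the limit of the Kac–Moody cocycles of $L\mathfrak{su}(k+1)$, rescaled by $-6/k^3$.

They also treat sphere bundles. Their proofs use the $SO(3)$-symmetry and Smale's theorem.

For general $\Sigma$, in [JW, §6] they conjecture a classification of the cocycles and expect a Kähler analogue of the limit. They leave open the uniqueness of the invariant form on $\mathfrak k$, the integrability of the additional "vertical" cocycles, and whether those cocycles are limits from finite-dimensional fibres. I know of no later work on these questions.

Earlier, Janssens and Vizman proved Roger's formula $H^2(\mathfrak k)\cong H^1(\Sigma)$ for closed $\Sigma$, together with noncompact versions [JV1]. They gave sufficient conditions for integrating Roger cocycles [JV2]. Neeb and Wagemann [NWa] described the cocycles of a general current algebra in terms of data on its fibre. The periods of cocycles of Kac–Moody type were reduced to those of the Cartan 3-form in [MN, NWo]. For Hamiltonian groups, that form and the related characteristic classes were studied in [R, KM].

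### 1.3 New results

**Regular Poisson manifolds.** Let $P$ be a manifold with a real line bundle $\mathcal S$ that has structure group $\{\pm1\}$. Let $\varpi\in\Gamma(\Lambda^2TP\otimes\mathcal S)$ be, in each local trivialization, a Poisson bivector of constant rank $2n\ge2$. The reader may take $\mathcal S$ trivial; it is there to cover the twisted algebras of [JW]. Put
$$\mathfrak p=\Gamma_c(P,\mathcal S),\qquad \mathfrak g=\operatorname{span}\{\mathfrak p,\mathfrak p\},$$
and define $\mathfrak g(O)$ in the same way for open $O\subset P$.

A *box* is a Darboux–Weinstein chart $U=B\times V$ over which $\mathcal S$ is trivialized. Here $B$ is an open cube with transverse coordinates $t_a$, and $V$ is an open cube with Darboux coordinates $x_j$. We call a cocycle on $\mathfrak g$ *continuous* if it is separately continuous on $\mathfrak g(U)\subset C_c^\infty(U)$ for every box $U$. Contraction is normalized by $\iota_\varpi(df\wedge dg)=\{f,g\}$.

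**Theorem 1.** *The formula $\psi_\Lambda(f,g)=\frac12\Lambda(f\,dg-g\,df)$ gives a bijection from the 1-currents $\Lambda$ on $P$ satisfying*
$$\Lambda\circ(2\,\iota_\varpi d-3\,d\,\iota_\varpi)=0\quad\text{on }\Omega^2_c(P,\mathcal S)\tag{1}$$
*onto the continuous 2-cocycles on $\mathfrak g$.*

**Symplectic bundles.** Now let $p:P\to M$ be a fibre bundle with fibre $\Sigma$ whose transition maps preserve $\omega$ up to sign. The signs define $\mathcal S$. In this case $\mathfrak g$ is the algebra of compactly supported sections with zero integral on each fibre, with the test function topology. Let $\mathcal H$ be the local system $m\mapsto H_1(P_m;\mathbb R)\otimes\mathcal S_m$, and let $\mathcal D'_M$ be the sheaf of distributions on $M$.

**Theorem 2.** *There is an exact sequence*
$$0\to\operatorname{Hom}(\mathcal H,\mathcal D'_M)\to H^2(\mathfrak g)\to\mathcal C\to0 .$$
*Here $\mathcal C$ is the space of closed 1-currents on $M$ if $\omega$ is not exact, and the space of all 1-currents on $M$ if $\omega$ is exact.*

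For $P=M\times\Sigma$ and $b_1(\Sigma)<\infty$, the proof shows that $H^2(\mathfrak g)$ is spanned by the following cocycles:

- the *vertical* cocycles $\phi\big(\rho_\alpha(F,G)\big)$, with $\phi\in\mathcal D'(M)$;
- $\lambda\big(\langle F,d_MG\rangle-\langle G,d_MF\rangle\big)$, with $\lambda$ a closed 1-current;
- if there is a vector field $E$ with $L_E\omega=\omega$, the *coupled* cocycles
$$\lambda\Big(\langle F,d_MG\rangle-\langle G,d_MF\rangle+\tfrac1{n+2}\,d_M\big(\langle F,EG\rangle-\langle G,EF\rangle\big)\Big),$$
with $\lambda$ any 1-current.

This is the list conjectured in [JW, §6.1], except that the last term is printed there with the opposite sign.

For closed $\Sigma$, fix closed 1-forms $\alpha_j$ representing a basis of $H^1(\Sigma)$. For $\phi=\sum\phi_j\otimes[\alpha_j]\in\mathcal D'(S^1)\otimes H^1(\Sigma)$ put
$$\psi_\phi(F,G)=\sum_j\phi_j\big(t\mapsto\rho_{\alpha_j}(F_t,G_t)\big),\qquad \phi(1)=\sum_j\phi_j(1)[\alpha_j].$$

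**Corollary 3.**

*(a) If $\Sigma$ is closed, then $(c,\phi)\mapsto[c\psi_{\rm KM}+\psi_\phi]$ is an isomorphism*
$$\mathbb R\oplus\big(\mathcal D'(S^1)\otimes H^1(\Sigma)\big)\cong H^2(L\mathfrak k).$$

*(b) For any connected $\Sigma$, every continuous invariant bilinear form on $\mathfrak k$ is a multiple of $\langle\cdot,\cdot\rangle$.*

**Integrability.** Let $\Sigma$ be closed, and let $K=\operatorname{Ham}(\Sigma,\omega)$ with its usual Fréchet–Lie group structure. Let $\mathcal G$ be the universal cover of the identity component of $LK$. As in [JW], a cocycle *integrates* if it comes from a central extension of $\mathcal G$ by $\mathbb R/2\pi\mathbb Z$.

A smooth map $g:S^j\to K$, with $j=2$ or $3$, is the clutching map of a fibration $P_g\to S^{j+1}$ with fibre $\Sigma$. We will see that $[\omega/2\pi]$ extends uniquely to a class $u\in H^2(P_g)$, and that $H^1(P_g)=H^1(\Sigma)$.

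**Theorem 4.** *The cocycle $c\psi_{\rm KM}+\psi_\phi$ integrates if and only if*
$$c\int_{P_g}u^{n+2}\in\mathbb Z\ \text{ for all }g:S^3\to K,\qquad \int_{P_g}\phi(1)\,u^{n+1}\in\mathbb Z\ \text{ for all }g:S^2\to K .$$
*In particular:*

*(a) If $c$, $\phi(1)$ and $[\omega/2\pi]$ are integral, the cocycle integrates.*

*(b) For $\mathbb{CP}^n$ with the Fubini–Study form and $[\omega/2\pi]$ a generator, it integrates if and only if $c\in\mathbb Z$.*

*(c) For $S^2\times S^2$ with areas $2\pi a$ and $2\pi b$, it integrates if and only if $4a^3bc$ and $4ab^3c$ are integers. So if $a^2/b^2\notin\mathbb Q$, no nonzero class integrates.*

*(d) If $\dim\Sigma=4$ and $b_2(\Sigma)\ge3$, then $c\psi_{\rm KM}$ integrates for every real $c$.*

*(e) If $\Sigma$ is aspherical, for example a surface of positive genus, every cocycle integrates.*

Theorem A of [JW] is the case $\Sigma=\mathbb{CP}^1$ of Corollary 3(a) and Theorem 4(b).

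**Matrix limits.** Let $\Sigma$ be closed Kähler, with a Hermitian holomorphic line bundle $\mathbb L$ of curvature $-i\omega$. Take the $\alpha_j$ harmonic, and put $d_k=\dim H^0(\Sigma,\mathbb L^k)$. The Kac–Moody cocycle of $L\mathfrak{su}(d_k)$ is $\psi_k(X,Y)=\frac1{2\pi}\int\operatorname{tr}(X\partial_tY)\,dt$.

A loop $b$ of flat line bundles gives a map $Q_{k,b}:L\mathfrak k\to L\mathfrak{su}(d_k)$, defined in §5. At time $t$ it is trace-free geometric quantization for $\mathbb L^k$ twisted by $b(t)$. For $b=0$ it is the map used in [JW].

**Theorem 5.** *Pointwise on $L\mathfrak k\times L\mathfrak k$,*
$$-\frac{(n+2)!}{k^{n+2}}\,Q_{k,0}^*\psi_k\longrightarrow\psi_{\rm KM}.$$
*Moreover, for every $(c,\phi)$ there are loops $b_k$ and real numbers $c_k\to c$ such that*
$$-c_k\frac{(n+2)!}{k^{n+2}}\,Q_{k,b_k}^*\psi_k\longrightarrow c\psi_{\rm KM}+\psi_\phi .$$

Finally, §6 shows that the untwisted limit does not lift to unitary highest weight representations at nonzero central charge. This possibility was raised in [JW, §1.2].

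## 2. Proof of Theorem 1

As in [JWo, JV1], we use perfectness to show that cocycles are local. We then view a cocycle as a derivation with values in distributions; compare [ALD] for smooth derivations.

On a product $B\times V$ with $V$ symplectic, write $If(t)=\int_Vf(t,\cdot)\,\nu$ for $f\in C_c^\infty(B\times V)$. Brackets lie in $\ker I$.

**Lemma 6.**

*(a) For a box $U$, we have $\mathfrak g(U)=\ker I$, and this algebra is perfect.*

*(b) For a box $U$, the forms $w(f,g)=f\,dg-g\,df$ with $f,g\in\mathfrak g(U)$ span $\Omega^1_c(U)$.*

*(c) If $O$ is a union of boxes $U_a$, then $\mathfrak g(O)=\sum_a\mathfrak g(U_a)$. In particular $\mathfrak g(O)$ is perfect.*

*(d) If $B$ is any manifold and $V$ is connected and symplectic, then $\mathfrak g(B\times V)=\ker I$.*

*(e) If $\psi$ is a cocycle on $\mathfrak g$, $f\in\mathfrak g(O)$, and $g\in\mathfrak g$ vanishes on $O$, then $\psi(f,g)=0$.*

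*Proof.* Let $U=B\times V$ be a box, $h\in C_c^\infty(U)$ and $y\in C^\infty(U)$. Choose $\zeta\in C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}h$. Choose $\chi_1,\chi_2\in C_c^\infty(V)$ of integral $1$, with supports disjoint from each other and from the projection of $\operatorname{supp}\zeta$. Then $h'=h-\chi_1Ih$ and $y'=\zeta y-\chi_2I(\zeta y)$ lie in $\ker I$, and
$$\{h',y'\}=\{h,y\},\qquad w(h',y')=w(h,y).\tag{2}$$

(a) By the compactly supported Poincaré lemma with parameters, every $f\in\ker I$ is a sum of $x$-derivatives of test functions. So $f=\sum_j\{h_j,x_j\}$ with $h_j\in C_c^\infty(U)$. Apply (2).

(b) For any coordinate $z$ we have $w(h,z)-w(hz,1)=2h\,dz$. Apply (2).

(c) With a partition of unity, $\{f,g\}=\sum_a\{\zeta_af,g\}$. The $a$-th term lies in $\mathfrak g(U_a)$ by (2).

(d) Fix $\chi_0$ of integral $1$, supported in a Darboux cube $V_0\subset V$. Let $f$ be supported in a box $B'\times V'$. Join $V_0$ to $V'=V_r$ by a chain of overlapping Darboux cubes, and choose $\chi_j$ of integral $1$ supported in $V_{j-1}\cap V_j$. By (a),
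$$f\equiv\chi_rIf\equiv\dots\equiv\chi_0If\pmod{\mathfrak g(B\times V)}.$$
A partition of unity extends the congruence $f\equiv\chi_0If$ to all $f$.

(e) By (c), $f$ is a sum of brackets of elements of $\mathfrak g(O)$. These elements commute with $g$, so the cocycle identity gives the claim. ∎

**Lemma 7.** *The form $\psi_\Lambda$ is a cocycle on $\mathfrak p$ if and only if (1) holds.*

*Proof.* Put $\Theta=\Theta(f,g,h)=\sum_{\rm cyc}f\,dg\wedge dh$. Then $\iota_\varpi\Theta=\sum_{\rm cyc}h\{f,g\}$ and $\iota_\varpi d\Theta=3\sum_{\rm cyc}\{f,g\}\,dh$. Hence
$$6\sum_{\rm cyc}\psi_\Lambda(\{f,g\},h)=\Lambda(2\iota_\varpi d\Theta-3d\iota_\varpi\Theta).$$
It remains to see that the forms $\Theta$ span $\Omega_c^2(P,\mathcal S)$. For $h$ supported in a box and coordinates $y,z$,
$$\Theta(h,y,z)+\Theta(hy,z,1)-\Theta(hz,y,1)=3h\,dy\wedge dz .$$
The arguments $y,z,1$ may be cut off away from $\operatorname{supp}h$. ∎

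Call a linear map $D:C^\infty(U)\to\mathcal D'(U)$ a *derivation* if $D\{g,h\}=\{Dg,h\}+\{g,Dh\}$. Write $T[f]$ for the value of a distribution $T$ on $f$. We have $T[\{f,g\}]=\{g,T\}[f]$. Consequently, if $D$ is local and the form $(f,g)\mapsto(Dg)[f]$ on $C_c^\infty(U)$ is skew, this form is a cocycle exactly when $D$ is a derivation.

**Lemma 8.** *Let $U$ be a box.*

*(a) Let $Z$ be a vector field with distribution coefficients, and let $\mu\in\mathcal D'(U)$. Then $Z+\mu$ is a derivation if and only if $\mu$ is independent of $x$ and $L_Z\varpi=\mu\varpi$.*

*(b) Every weakly continuous derivation has this form.*

*Proof.* For $D_0=Z+\mu$,
$$D_0\{g,h\}-\{D_0g,h\}-\{g,D_0h\}=(L_Z\varpi-\mu\varpi)(dg,dh)-g\{\mu,h\}-h\{g,\mu\}.$$
Suppose this vanishes for affine $g,h$. Taking $g=1$ shows that $\mu$ is independent of $x$. Taking pairs of coordinates then gives $L_Z\varpi=\mu\varpi$, so the expression vanishes for all $g,h$. This proves (a), and shows that it suffices to test $D_0$ on affine functions.

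Given a derivation $D$, let $D_0=Z+\mu$ be the first order operator that agrees with $D$ on affine functions. Affine functions form a subalgebra, so $D_0$ is a derivation. Thus $R=D-D_0$ is a derivation that kills affine functions.

We show by induction that $R$ kills all polynomials in $(t,x)$. Suppose it kills those of degree less than $d$, where $d\ge2$. If $\deg q\le d$, then $\{x_j,Rq\}=R\{x_j,q\}=0$. So $Rq$ is independent of $x$ and has zero bracket with every function. It follows that
$$R\{q,q'\}=0\quad\text{whenever }\deg q\le d\text{ and }\deg q'\le d .$$
Every monomial of degree $d$ is a sum of such brackets:

- If it involves $x$, use brackets with quadratic forms in $x$. These act as $\mathfrak{sp}(2n,\mathbb R)$, and $S^j(\mathbb R^{2n})$ is a nontrivial irreducible module for $j\ge1$.
- Otherwise it is a product $a_1(t)a_2(t)$ of monomials of degree less than $d$. It equals $\{a_1x_1,a_2x_2\}$, where the coordinates are numbered so that $\{x_1,x_2\}=1$.

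This completes the induction. Polynomials are dense in $C^\infty(U)$, so $R=0$. ∎

**Lemma 9.** *Let $\psi$ be a continuous cocycle on $\mathfrak g$. Let $U=B\times V$ lie in a box $B\times V'$, with $V$ a cube relatively compact in $V'$. Then $\psi=\psi_{\Lambda_U}$ on $\mathfrak g(U)$, for a current $\Lambda_U$ on $U$ satisfying (1).*

*Proof.* We first extend $\psi$ to $C_c^\infty(U)$. Choose disjoint closed balls $N_1,N_2\subset V'\setminus\overline V$, and functions $\chi_i$ of integral $1$ supported in $N_i$. For $f\in C_c^\infty(U)$ put $\sigma_if=f-\chi_iIf\in\mathfrak g(B\times V')$. Define
$$\tilde\psi(f,g)=\tfrac12\big(\psi(\sigma_1f,\sigma_2g)+\psi(\sigma_2f,\sigma_1g)\big).$$
This form is skew, separately continuous, and equal to $\psi$ on $\mathfrak g(U)$. Since $\sigma_j\{f,g\}=\{f,g\}=\{\sigma_if,\sigma_ig\}$, we have
$$\tilde\psi(\{f,g\},h)=\tfrac12\sum_i\psi(\{\sigma_if,\sigma_ig\},\sigma_ih).$$
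So $\tilde\psi$ is a cocycle.

Next we show that $\tilde\psi(f,g)=0$ if $f$ and $g$ have disjoint supports. By a partition of unity, we may assume the supports lie in disjoint sets $B_1\times C_1$ and $B_2\times C_2$, with $B_i\subset B$ open and $C_i\subset V$ closed balls.

If $B_1\cap B_2=\emptyset$, put $O=B_1\times V'$. Otherwise $C_1\cap C_2=\emptyset$, and we put $O=B\times\big(V'\setminus(C_2\cup N_2)\big)$. The second factor is connected because $2n\ge2$.

In both cases $\sigma_1f\in\mathfrak g(O)$ by Lemma 6(d), and $\sigma_2g$ vanishes on $O$. So $\psi(\sigma_1f,\sigma_2g)=0$ by Lemma 6(e). The other term vanishes in the same way.

We may therefore define $(Dg)[f]=\tilde\psi(f,\zeta g)$ for $g\in C^\infty(U)$, where $\zeta$ is any cutoff equal to $1$ near $\operatorname{supp}f$. Then $D$ is a weakly continuous derivation, so $D=Z+\mu$ by Lemma 8. Let $\Lambda_U$ be the current whose components are those of $Z$. Then
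$$\tilde\psi(f,g)=\Lambda_U(f\,dg)+\mu[fg].$$
Skew-symmetrizing gives $\tilde\psi=\psi_{\Lambda_U}$, and Lemma 7 gives (1). ∎

*Proof of Theorem 1.* By Lemma 7 the map is well defined, and by Lemma 6(b) it is injective.

Let $\psi$ be a continuous cocycle. The currents $\Lambda_U$ of Lemma 9 agree on overlaps, by Lemma 6(b) applied to boxes in the overlaps. They glue to a current $\Lambda$, which satisfies the local condition (1).

Choose a cover by boxes $U_a$ so fine that any two which meet lie in a common box of the kind in Lemma 9. Then $\psi-\psi_\Lambda$ vanishes on $\mathfrak g(U_a)\times\mathfrak g(U_b)$. This holds by construction if the two boxes meet, and by Lemma 6(e) if they do not. Lemma 6(c) now gives $\psi=\psi_\Lambda$. ∎

## 3. Proofs of Theorem 2 and Corollary 3

Lemma 6(d) and a partition of unity on $M$ show that $\mathfrak g$ is the kernel of fibre integration $I$. Multiplication of test functions is jointly continuous, so each $\psi_\Lambda$ is jointly continuous. Thus Theorem 1 lists exactly the cocycles of the usual continuous complex.

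**The local equation.** Work over a trivializing chart $B\subset M$. Write $\Lambda$ as a vector field $Z=W+Y$ with distribution coefficients, where $W$ is tangent to $B$ and $Y$ is tangent to $\Sigma$. Integration by parts gives
$$\psi_\Lambda(f,g)=(Zg+\mu g)[f],\qquad \mu=\tfrac12(\operatorname{div}W+\operatorname{div}Y).$$
Put $\beta=\iota_Y\omega$ and apply Lemma 8(a).

The mixed components of $L_Z\varpi=\mu\varpi$ say that $W$ is independent of $x$. The fibre components say that $d_\Sigma\beta=-\mu\omega$. Taking the trace of the latter gives $\operatorname{div}Y=-n\mu$, hence $(n+2)\mu=\operatorname{div}W$. So a cocycle satisfies
$$W\text{ is independent of }x,\qquad d_\Sigma\beta=-\frac{\operatorname{div}W}{n+2}\,\omega .\tag{3}$$
Conversely, (3) implies $\mu=\operatorname{div}W/(n+2)$, and therefore both conditions of Lemma 8(a). Thus (1) is equivalent to (3).

**The map to currents on $M$.** By the first condition in (3) and Lemma 6, the components of $W$ vanish on $\ker I$. Hence there is a unique 1-current $\lambda$ on $M$ with
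$$\Lambda(h\,p^*\xi)=\lambda\big((Ih)\,\xi\big)\qquad(h\in C_c^\infty(P),\ \xi\in\Omega^1(M)).$$
Locally $\lambda$ is $W$, and it is closed exactly when $\operatorname{div}W=0$.

By Hahn–Banach, the coboundaries are the forms $\gamma[\{f,g\}]$ with $\gamma\in\mathfrak p'$. They correspond to $\Lambda=\gamma\circ\iota_\varpi d$, that is, to $W=0$ and $\beta=d_\Sigma\gamma$. So $[\psi_\Lambda]\mapsto\lambda$ is well defined.

**De Rham's theorem with parameters.** On $\Sigma$, consider the sheaves $V\mapsto\mathcal D'(B\times V;\Lambda^jT^*V)$ with differential $d_\Sigma$. They form a fine resolution of the constant sheaf $\mathcal D'(B)$. Exactness on cubes follows by transposing the homotopy formula of the compactly supported Poincaré lemma.

So the $j$-th cohomology of the complex of global sections is
$$\operatorname{Hom}\big(H_j(\Sigma;\mathbb R),\mathcal D'(B)\big).\tag{4}$$
The isomorphism pairs a closed form with compactly supported Poincaré duals of homology classes.

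**The kernel.** For open $B\subset M$, let $\mathcal Z(B)$ be the space of solutions of (1) on $p^{-1}B$ with $\lambda=0$. By (3) these are the $d_\Sigma$-closed forms $\beta$, so $\mathcal Z$ is a sheaf of $C^\infty_M$-modules.

The map $\gamma\mapsto d_\Sigma\gamma$ is $C^\infty_M$-linear. By partitions of unity, its cokernel presheaf is already a sheaf. The global sections of this sheaf form the kernel we want.

Over a trivializing chart, the sheaf is (4) with $j=1$. By the homotopy formula, a change of trivialization acts on the Poincaré duals through its action on $H_1(\Sigma)$, up to fibrewise exact terms. Also $\beta$ changes sign with $\omega$. Hence the kernel is $\operatorname{Hom}(\mathcal H,\mathcal D'_M)$.

**The image.** By (3) and (4), $\operatorname{div}W\otimes[\omega]=0$. So $\lambda$ is closed unless $\omega$ is exact.

Conversely, let $\lambda\in\mathcal C$. Over each trivializing chart $B_i$, equation (3) has a solution $\Lambda_i$ with $W=\lambda$:

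- If $\lambda$ is closed, take $Y=0$.
- If $\omega$ is exact, choose $E$ with $L_E\omega=\omega$ and take $Y=-\frac{\operatorname{div}W}{n+2}E$.

Let $\zeta_i$ be a partition of unity on $M$. Over $B_j$ we have
$$\sum_i\zeta_i\Lambda_i=\Lambda_j+\sum_i\zeta_i(\Lambda_i-\Lambda_j),$$
and the last sum lies in $\mathcal Z(B_j)$. So $\sum_i\zeta_i\Lambda_i$ is a global solution that maps to $\lambda$. This proves Theorem 2. ∎

For $P=M\times\Sigma$, the two choices of $Y$ are global. Up to a factor $2$, they give the last two formulas listed after Theorem 2.

Define $Y_\alpha$ by $\iota_{Y_\alpha}\omega=\alpha$, so that $Y_\alpha g=\alpha(X_g)$. Then $W=0$ and $\beta=(n+1)\phi\otimes\alpha$ give the vertical cocycle $\phi(\rho_\alpha(F,G))$.

*Proof of Corollary 3.* (a) On a closed $\Sigma$ the form $\omega$ is not exact. The closed 1-currents on $S^1$ are the multiples of integration. Apply Theorem 2.

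(b) Let $S$ be a continuous invariant form. It is symmetric, because $\mathfrak k$ is perfect and
$$S(\{f,g\},h)=-S(f,\{h,g\})=S(\{h,f\},g)=S(h,\{f,g\}).$$
Hence $\int_{S^1}S(F_t,\partial_tG_t)\,dt$ is a continuous cocycle for $P=S^1\times\Sigma$, and it equals some $\psi_\Lambda$.

Take $F=f\cos t$ and $G=f\sin t$. Then $F\,dG-G\,dF=f^2dt$, so $\pi S(f,f)=\frac12\lambda(dt)\langle f,f\rangle$. Polarization finishes the proof. ∎

## 4. Proof of Theorem 4

We use Neeb's criterion [N, §7]. A continuous cocycle $\psi$ on the Lie algebra of a simply connected Fréchet–Lie group $\mathcal G$ integrates if and only if its period homomorphism $\operatorname{per}_\psi:\pi_2(\mathcal G)\to\mathbb R$ takes values in $2\pi\mathbb Z$. The periods are the integrals, over smooth spheres, of the left invariant 2-form defined by $\psi$.

The smooth and continuous loop groups are weakly equivalent [NWo, §2.1]. So $\pi_2(\mathcal G)=\pi_2(K)\oplus\pi_3(K)$. The first summand consists of spheres of constant loops. The second is represented by the maps $g\circ q:S^2\times S^1\to K$, where $g:S^3\to K$ is based and $q$ is a smooth degree one map collapsing $S^2\vee S^1$.

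The cocycle $\psi_{\rm KM}$ vanishes on constant loops. For a sphere $\sigma$ in $LK$, the spheres $\operatorname{ev}_t\circ\sigma$ are all homotopic. Hence
$$\operatorname{per}_{\psi_\phi}(\sigma)=\operatorname{per}_{\rho_\alpha}(\operatorname{ev}_0\circ\sigma),\qquad[\alpha]=\phi(1).$$
So $\psi_{\rm KM}$ has periods only on $\pi_3(K)$, and $\psi_\phi$ only on $\pi_2(K)$. It suffices to prove
$$\operatorname{per}_{\psi_{\rm KM}}(g)=\pm2\pi\int_{P_g}u^{n+2},\qquad \operatorname{per}_{\rho_\alpha}(g)=\pm2\pi\int_{P_g}[\alpha]\,u^{n+1}.\tag{5}$$

**The Maurer–Cartan form.** Let $g:N\to K$ be smooth, and put $\hat g(y,x)=g_y(x)$. Let $\theta=\sum\theta_i\,dy_i$ be the $\mathfrak k$-valued 1-form with $X_{\theta_i}=(Tg_y)^{-1}\partial_ig_y$. Viewing $\theta$ as a form on $N\times\Sigma$, we have
$$\hat g^*\omega=\omega+d\theta .\tag{6}$$

To see this, note that the fibre components and the mixed components of the two sides agree by definition. The difference is closed, so it is pulled back from $N$. Its coefficients $\{\theta_i,\theta_j\}-\partial_i\theta_j+\partial_j\theta_i$ have integral zero over $\Sigma$, so they vanish. In particular $d_N\theta(\partial_i,\partial_j)=\{\theta_i,\theta_j\}$.

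**The period of $\psi_{\rm KM}$** (compare [MN]). For a closed oriented 3-manifold $N$, put $A(g)=\int_N\langle\theta\wedge d_N\theta\rangle$. Then $A(g\circ q)=A(g)$.

On $S^2\times S^1$ write $\theta=\eta+\tau\,dt$. Stokes' theorem on $S^2$ gives
$$A=-\int\langle\eta\wedge\partial_t\eta\rangle\wedge dt+2\int\langle\tau,d_{S^2}\eta\rangle\wedge dt .$$
The formula for $d_N\theta$ and invariance of $\langle\cdot,\cdot\rangle$ give $\langle\theta\wedge d_N\theta\rangle=3\langle\tau,d_{S^2}\eta\rangle\wedge dt$. Hence $\int\langle\eta\wedge\partial_t\eta\rangle\wedge dt=-A/3$, and
$$\operatorname{per}_{\psi_{\rm KM}}(g)=\frac{(n+1)(n+2)}{4\pi}\int\langle\eta\wedge\partial_t\eta\rangle\wedge dt=-\frac{(n+1)(n+2)}{12\pi}A(g).\tag{7}$$

**Forms on $P_g$.** Build $P_g$ from $[0,2]\times S^j\times\Sigma$ and two caps $D^{j+1}\times\Sigma$. Glue by the identity at $0$, and by $(y,x)\mapsto(y,g_y(x))$ at $2$. Since $H^1(S^j\times\Sigma)=H^1(\Sigma)$, we can write $\hat g^*\alpha=\alpha+dh$.

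Choose smooth functions $s,s'$ on $[0,2]$ that rise from $0$ to $1$, with $ds$ supported in $(0,1)$ and $ds'$ supported in $(1,2)$. By (6), the closed forms
$$\Omega=\omega+d(s\theta),\qquad\tilde\alpha=\alpha+d(s'h)$$
extend over both caps by $\omega$ and $\alpha$. (The form $\Omega$ represents the usual coupling class.)

By the Wang sequence, restriction to a fibre is injective in degrees at most $2$. So the extensions of the classes are unique, and $u=[\Omega/2\pi]$. Note that $\Omega^{n+1}=0$ outside $[0,1]\times S^j\times\Sigma$.

**The case $j=3$.** Put
$$A_r=\binom{n+1}r\int_{S^3\times\Sigma}\theta\wedge(d\theta)^r\wedge\omega^{n+1-r}.$$
Every term of $d\theta$ contains a differential from $S^3$, so $A_r=0$ for $r\ge3$. Also $A_0=0$ and $A_1=(n+1)(2\pi)^nA(g)$. By (6), $(\omega+d\theta)^{n+1}=0$, so $A_2=-A_1$. Therefore
$$\int_{P_g}\Omega^{n+2}=\pm(n+2)\int_0^1(s-s^2)A_1\,ds=\pm\frac{(n+1)(n+2)}6(2\pi)^nA(g).$$
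Together with (7), this is the first identity in (5).

**The case $j=2$.** The same degree count leaves only the term linear in $d\theta$:
$$\int_{P_g}\tilde\alpha\wedge\Omega^{n+1}=\pm\frac{n(n+1)}2\int_{S^2\times\Sigma}\theta\wedge d\theta\wedge\alpha\wedge\omega^{n-1}.$$
The part of $\theta\wedge d\theta$ that contributes is $-dy_1\wedge dy_2\wedge(\theta_1d_\Sigma\theta_2-\theta_2d_\Sigma\theta_1)$. Moreover $n\,df\wedge\alpha\wedge\omega^{n-1}=\alpha(X_f)\,\omega^n$. So the right side equals
$$\pm(2\pi)^n\int_{S^2}\rho_\alpha(\theta_1,\theta_2)\,dy_1\wedge dy_2 .$$
This proves (5), and with it the criterion.

**The special cases.** For $P_g\to S^4$, let $z$ be the pullback of a generator of $H^4(S^4;\mathbb Z)$, so $z^2=0$. By the Wang sequence, over $\mathbb Z$ or $\mathbb R$, we have $H^2(P_g)=H^2(\Sigma)$, and $z$ generates the kernel of $H^4(P_g)\to H^4(\Sigma)$.

(a) Integral classes of degree $1$ extend integrally, and over $S^4$ so do those of degree $2$. Over $S^3$, the obstruction to extending an integral lift of $[\omega/2\pi]$ lies in $H^0(\Sigma;\mathbb Z)=\mathbb Z$. It vanishes because it vanishes over $\mathbb R$. So all the integrals in the criterion are integers.

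(b) The inclusion $SU(2)\subset SU(n+1)$ gives $P_g=\mathbb P(E)$, where $E\to S^4$ has $c_2=\pm1$. Then $u^{n+1}=\pm zu^{n-1}$, so $\int u^{n+2}=\pm1$. Combine this with (a).

(c) Write $u=ax+by$, where $x,y$ extend the two integral generators. Then $x^2=rz$ and $y^2=r'z$ with $r,r'\in\mathbb Z$. Hence
$$\int u^4=\pm(4a^3b\,r+4ab^3r').$$
Rotating one factor, as in (b), realizes $(r,r')=(\pm1,0)$ and $(0,\pm1)$.

(d) Choose real classes $y,w$ such that, on $\Sigma$, the classes $u,y,w$ are pairwise orthogonal with nonzero squares. Then $uy$, $uw$ and $yw$ are multiples of $z$. If $uy=rz$, then
$$\pm r\int_\Sigma w^2=\int_{P_g}(uw)(yw)=0 .$$
Thus $uy=0$, and likewise $uw=yw=0$. Now write $u^2=r_1y^2+r_2z$. Multiplying by $w^2$ gives $r_2=0$. Hence $u^3=r_1y^2u=0$.

(e) Since $\pi_1(P_g)=\pi_1(\Sigma)$ and $\Sigma$ is aspherical, there is a map $P_g\to\Sigma$ that is homotopic to the identity on a fibre. By uniqueness, $u$ is pulled back from $\Sigma$. So $u^{n+1}=0$. ∎

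## 5. Proof of Theorem 5

### 5.1 Twisted quantization

Let $\mathsf H$ be the space of real harmonic 1-forms on $\Sigma$. For $b\in\mathsf H$, give $\mathbb L^k$ the connection $\nabla=\nabla^{\mathbb L^k}+ib$. Its curvature is still $-ik\omega$. Let $V_b\subset L^2(\Sigma,\mathbb L^k)$ be its space of holomorphic sections, $\Pi=\Pi_b$ the orthogonal projection, and $T(f)=T_b(f)=\Pi f\Pi$.

We use the standard spectral gap [MM, §1.5]. For large $k$, the Kodaira Laplacian on $(0,q)$-forms with $q\ge1$ is at least $k/C$. This follows from the Bochner–Kodaira formula, which involves only the curvature, so $C$ is independent of $b$.

The gap has three consequences. First, by Riemann–Roch, $\dim V_b=d_k\sim\frac{k^n}{n!}\int\nu$. Second, $\Pi_b$ is smooth in $b$. Third,
$$\|(1-\Pi)s\|\le Ck^{-1/2}\|\bar\partial s\|.\tag{8}$$
The identity $\nabla^*\nabla=2\bar\partial^*\bar\partial+nk$ also gives $\|\nabla s\|\le Ck^{1/2}\|s\|$ for $s\in V_b$.

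By a *loop of flat line bundles* we mean a smooth map $b:\mathbb R\to\mathsf H$ such that $b(t+2\pi)-b(t)=-iw^{-1}dw$ for a fixed $w:\Sigma\to U(1)$. Multiplication by $w$ identifies $V_{b(t+2\pi)}$ with $V_{b(t)}$. It commutes with $\partial_t$ and with multiplication by functions. So the spaces $V_{b(t)}$ form a Hermitian bundle over $S^1$, with connection $\nabla_t=\Pi\partial_t$.

Take a logarithm of the holonomy with spectrum in $i[-\pi,\pi]$. This gives a periodic unitary frame in which
$$\nabla_t=\partial_t+\Gamma,\qquad\Gamma\text{ constant},\quad\|\Gamma\|\le\tfrac12 .$$
Using any such frame, and writing $\Delta$ for the Laplacian, define
$$Q_{k,b}(F)(t)=\text{the trace-free part of }\ ik\,T_{b(t)}\Big(F_t+\frac1{2k}\Delta F_t\Big)\in\mathfrak{su}(d_k).$$
This is Tuynman's form of geometric quantization, as used in [JW].

### 5.2 Uniform estimates

For fixed $b$, parts (i) and (ii) below are standard [BMS]. We need them uniformly in $b$.

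**Lemma 10.** *There are constants $C$ and $\varepsilon_k\to0$, independent of $b$, with the following properties for large $k$.*

*(i) $\|(1-\Pi)f\Pi\|\le Ck^{-1/2}\|f\|_{C^1}$, and $\|T(f)T(g)-T(fg)\|\le Ck^{-1}\|f\|_{C^1}\|g\|_{C^1}$.*

*(ii) $\big|\frac{n!}{k^n}\operatorname{tr}T(f)-\int f\nu\big|\le\varepsilon_k\|f\|_\infty$.*

*(iii) If $\dot\Pi$ is the derivative of $\Pi_b$ in the direction $\beta\in\mathsf H$, then*
$$\Big\|\Pi\dot\Pi g\Pi+\Pi g\dot\Pi\Pi-\frac1kT\big(\beta(X_g)\big)\Big\|\le Ck^{-3/2}|\beta|\,\|g\|_{C^1}.$$

*Proof.* (i) Apply (8) to $fs$ with $s\in V_b$. Then use $T(fg)-T(f)T(g)=\Pi f(1-\Pi)g\Pi$.

(ii) We follow Berndtsson's argument [B]. With norms taken for the volume $\omega^n/n!$,
$$\operatorname{tr}T(f)=\int f\,\mathcal B\,\frac{\omega^n}{n!},\qquad\mathcal B(x)=\sup_{0\ne s\in V_b}\frac{|s(x)|^2}{\|s\|^2}.$$
On a coordinate ball around $x$, a unitary gauge transformation removes $b$. Choose holomorphic coordinates and a holomorphic frame $e$ of $\mathbb L$ with
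$$\omega=i\sum dz_j\wedge d\bar z_j+O(|z|),\qquad|e|^2=e^{-|z|^2+O(|z|^3)} .$$
The sub-mean value inequality on $|z|<k^{-2/5}$ gives $\mathcal B\le(1+o(1))(k/2\pi)^n$, uniformly in $x$ and $b$.

On the other hand, $\int\mathcal B\,\omega^n/n!=d_k$. Together these show that $(2\pi/k)^n\mathcal B\to1$ in $L^1$, uniformly in $b$. This is (ii).

(iii) Let $Y=Y_\beta$ and $Z=Y^{1,0}$. Since $\beta$ is closed and coclosed, both $Y$ and $Z$ are divergence free. In particular $\nabla_Y$ is formally skew-adjoint.

For $s,s'\in V_b$ we have $(\nabla_Ys,s')=Z(s,s')$ pointwise, and this integrates to zero. So $\nabla_Ys\perp V_b$. Also $\dot\Pi s\perp V_b$, because $\Pi\dot\Pi\Pi=0$.

Differentiating $\bar\partial\,\Pi=0$ with respect to $b$ gives
$$\bar\partial(\dot\Pi s)=-i\beta^{0,1}s .$$
The curvature identity, applied to $\nabla_Ys=\nabla_Zs$, gives
$$\bar\partial(\nabla_Ys)=ik\,\beta^{0,1}s+\nabla_{\bar\partial Z}\,s .$$
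Put $Rs=\dot\Pi s+k^{-1}\nabla_Ys$. Then $Rs\perp V_b$ and $\|\bar\partial Rs\|\le Ck^{-1/2}|\beta|\,\|s\|$. By (8), $\|R\|\le Ck^{-1}|\beta|$.

Since $\Pi gR=\Pi g(1-\Pi)R$, part (i) yields
$$\Pi g\dot\Pi\Pi=-k^{-1}\Pi g\nabla_Y\Pi+O\big(k^{-3/2}|\beta|\,\|g\|_{C^1}\big).$$
We may take $g$ real. Add the adjoint identity, and use $[\nabla_Y,g]=Yg=\beta(X_g)$. ∎

### 5.3 The limit

We may assume $\varepsilon_k\ge k^{-1/2}$. Fix $F,G\in L\mathfrak k$. The implied constants below depend on $F$ and $G$, but not on $k$ or the loop $b$. Put
$$m=k^{-1}\sup_t|\dot b|,\qquad X=T\Big(F+\frac{\Delta F}{2k}\Big),\qquad Y=T\Big(G+\frac{\Delta G}{2k}\Big),$$
and let $X^\circ$ be the trace-free part of $X$. Since $\nabla_tY=\partial_tY+[\Gamma,Y]$,
$$Q_{k,b}^*\psi_k(F,G)=-\frac{k^2}{2\pi}\int\Big(\operatorname{tr}(X^\circ\,\nabla_tY)+\operatorname{tr}(\Gamma[X,Y])\Big)dt .$$
Lemma 10 gives three estimates, the last two in operator norm.

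- By (i), $\operatorname{tr}(\Gamma[X,Y])=O(k^{n-1})$.
- By (ii) and $\int F_t\,\nu=0$, we have $X^\circ=T(F)+O(\varepsilon_k)$.
- By (iii), $\nabla_tY=T\big(\partial_tG+k^{-1}\dot b(X_G)\big)+O\big(k^{-1/2}(1+m)\big)$.

Applying (i) and (ii) to the product, we obtain
$$-\frac{(n+2)!}{k^{n+2}}\,Q_{k,b}^*\psi_k(F,G)=\psi_{\rm KM}(F,G)+\frac{n+2}{2\pi k}\int\rho_{\dot b(t)}(F_t,G_t)\,dt+O\big(\varepsilon_k(1+m)\big).\tag{9}$$
Taking $b=0$ proves the first assertion.

Given $(c,\phi)$, put $c_k=c$ if $c\ne0$, and $c_k=1/k$ otherwise. Let $\varphi_k:S^1\to\mathsf H$ be Fourier partial sums of $\phi$. Let their order tend to infinity so slowly that $\varepsilon_k\sup|\varphi_k|\to0$. Define $b_k$ by $b_k(0)=0$ and
$$\dot b_k=\frac{2\pi k}{(n+2)c_k}\,\varphi_k+r_k .$$
Here $r_k\in\mathsf H$ is a bounded sequence, chosen so that the mean of $\dot b_k$ over $S^1$ lies in the lattice of forms with integral periods. Then $b_k$ is a loop of flat line bundles.

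Multiply (9) by $c_k$. The first two terms converge to $c\psi_{\rm KM}(F,G)+\psi_\phi(F,G)$. The error is $O\big(\varepsilon_k(1+\sup|\varphi_k|)\big)$, which tends to zero. ∎

## 6. There are no ground states at nonzero level

Let $\Sigma$ be closed. Let $\varrho$ be a linear map from the trigonometric polynomial loops in $L\mathfrak k$ to skew-symmetric endomorphisms of a complex pre-Hilbert space, with
$$[\varrho(F),\varrho(G)]=\varrho(\{F,G\})+ic\,\psi_{\rm KM}(F,G).$$
Extend $\varrho$ complex linearly, and put $J_m(f)=i\varrho(e^{imt}f)$. A *ground state* is a nonzero vector killed by all $J_m(f)$ with $m>0$. No continuity is assumed. For a related rigidity result for $w_\infty$, see [PW].

**Proposition 11.** *If there is a ground state, then $c=0$ and $\varrho$ annihilates every ground state.*

*Proof.* With $\kappa=-(n+1)(n+2)c$, we have $J_m(f)^*=J_{-m}(\bar f)$ and
$$[J_m(f),J_l(g)]=iJ_{m+l}(\{f,g\})+\kappa\,m\,\delta_{m+l,0}\langle f,g\rangle .$$
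For real functions $p,q$ and $N\in\mathbb R$, let $f$ be $pe^{iNq}$ minus its mean. In $L^2(\nu)$ we have $\|f\|\le\|p\|$, whereas $h:=\{\bar f,f\}=iN\{p^2,q\}$.

For a unit ground state $v$,
$$0\le\|J_{-1}(f)v\|^2=-N\,\big(J_0(\{p^2,q\})v,v\big)+\kappa\|f\|^2 .$$
Letting $N\to\pm\infty$ shows that the expectation value vanishes. The brackets $\{p^2,q\}$ span $\mathfrak k$, and the operators $J_0(g)$ preserve the span of the ground states. So by polarization every $J_0(g)$ kills every ground state. It follows that $\kappa\ge0$.

Next, the commutation relations give
$$0\le\|J_{-1}(f)^2v\|^2=2\kappa^2\|f\|^4-\kappa\langle\bar f,\{h,f\}\rangle=2\kappa^2\|f\|^4-\kappa N^2\|\{p^2,q\}\|^2 .$$
Choose $p,q$ with $\{p^2,q\}\neq0$ and let $N\to\infty$. This forces $\kappa=0$.

Finally, $\|J_{-m}(g)v\|^2=\kappa m\|g\|^2=0$ for all $m>0$ and all $g$. ∎

Highest weight states of affine $\mathfrak{su}(d_k)$, pulled back along $Q_{k,0}$ with any rescaling, vanish on products that end in a positive mode. So does any pointwise limit of them. If such a limit is a state on the enveloping algebra of the extension by $c\psi_{\rm KM}$, its GNS vector is a ground state, and so $c=0$. This applies in particular to $\Sigma=S^2$.

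## References

[ALD] A. Avez, A. Lichnerowicz, A. Diaz-Miranda, *Sur l'algèbre des automorphismes infinitésimaux d'une variété symplectique*, J. Differential Geom. 9 (1974).

[B] B. Berndtsson, *Bergman kernels related to Hermitian line bundles over compact complex manifolds*, Contemp. Math. 332 (2003).

[BMS] M. Bordemann, E. Meinrenken, M. Schlichenmaier, *Toeplitz quantization of Kähler manifolds and $gl(N)$, $N\to\infty$ limits*, Comm. Math. Phys. 165 (1994).

[JV1] B. Janssens, C. Vizman, *Universal central extension of the Lie algebra of Hamiltonian vector fields*, arXiv:1506.00692.

[JV2] B. Janssens, C. Vizman, *Integrability of central extensions of the Poisson Lie algebra via prequantization*, arXiv:1508.00841.

[JW] B. Janssens, Z. Wang, *Central extensions for loop groups of area-preserving diffeomorphisms and their fuzzy sphere limits*, arXiv:2603.06876.

[JWo] B. Janssens, C. Wockel, *Universal central extensions of gauge algebras and groups*, J. reine angew. Math. 682 (2013).

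[KM] J. Kędra, D. McDuff, *Homotopy properties of Hamiltonian group actions*, arXiv:math/0404539.

[MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.

[MN] P. Maier, K.-H. Neeb, *Central extensions of current groups*, Math. Ann. 326 (2003).

[N] K.-H. Neeb, *Central extensions of infinite-dimensional Lie groups*, Ann. Inst. Fourier 52 (2002), 1365–1442.

[NWa] K.-H. Neeb, F. Wagemann, *The second cohomology of current algebras of general Lie algebras*, Canad. J. Math. 60 (2008).

[NWo] K.-H. Neeb, C. Wockel, *Central extensions of groups of sections*, arXiv:0711.3437.

[PW] C. N. Pope, X. J. Wang, *A note on representations of the $w_\infty$ algebra*, arXiv:hep-th/9209067.

[R] A. Reznikov, *Characteristic classes in symplectic topology*, arXiv:dg-ga/9503007.
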